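\documentclass[12pt,letterpaper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{palatino}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\cz}[1]{\|#1\|_{\mathrm{CZ}}}
\newcommand{\srem}{\sigma_{\mathrm{rem}}}
\newcommand{\spar}{\sigma_{\mathrm{par}}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\title{A Short Proof of the $T(b)$ Theorem on Product Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
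We give a short proof of Ou's bi-parameter $T(b)$ theorem for tensor products of pseudo-accretive functions. It uses a single dyadic grid and has only two cases. The estimates for the $b$-adapted paraproducts are proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

Journ\'e \cite{Jo} found the first criterion of $T(1)$ type for singular integrals on product spaces. His kernels take values in a space of Calder\'on-Zygmund operators, so that boundedness in one variable is part of the hypotheses. Pott and Villarroya \cite{PV} introduced scalar conditions of mixed type instead. Under such conditions Martikainen \cite{Ma} obtained a dyadic representation, and Hyt\"onen and Martikainen \cite{HM} treated non-doubling measures. The two formulations were later shown to be equivalent by Grau de la Herr\'an \cite{Gr}. Two product $T(b)$ theorems appeared in 2013: that of Ou \cite{Ou}, under the scalar conditions, and that of Han, Lee and Lin \cite{HLL}, for para-accretive functions and operator-valued conditions in the style of Journ\'e.

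The purpose of this paper is to prove Ou's theorem, in full, by a much shorter argument.

\begin{defn}
We call $\beta\in L^\infty(\R^N)$ pseudo-accretive if, for some $c>0$, every cube $I$ satisfies $|\int_I\beta|\geq c|I|$.
\end{defn}

In particular $|\beta|\geq c$ almost everywhere. We fix $b=b_1\otimes b_2$ and $b'=b_1'\otimes b_2'$ on $\R^n\times\R^m$ with all four factors pseudo-accretive. This is equivalent to the condition on rectangles used in \cite{Ou}. The theorem bounds the $L^2$ norm of $T$ in terms of its kernel estimates, its behavior on single rectangles, and four product $BMO$ norms.

The proof in \cite{Ou} averages over random grids, discards bad cubes, and sorts the remaining pairs of cubes by their position in each variable. This produces ten cases and a further mixed one. Three kinds of partial paraproduct symbols have to be estimated, and the full paraproducts rest on an atomic decomposition with two-index stopping times. The proof in \cite{HLL} has to invert an approximate reproducing formula on product H\"older spaces before its almost orthogonality estimates can begin.

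We replace all this by one identity in one variable, which writes a bilinear form as a finite sum of remainder terms and paraproduct terms, and we apply it in each variable. If one of the two resulting terms is a remainder term, we freeze it. What is left is a one-parameter form, and a single estimate handles all its terms together. If both are paraproduct terms, the sum tends to the values of the four $BMO$ functionals at explicit elements of dyadic $H^1$. From outside we use only the dyadic maximal theorem, the Carleson embedding theorem and the John-Nirenberg inequality, all in one parameter.

The ingredients have a history. Adapted martingales and Lemma \ref{bessel} come from Coifman, Jones and Semmes \cite{CJS}; see also \cite{NTV}. Telescoping to cubes of equal size is due to Figiel \cite{Fi} and to Beylkin, Coifman and Rokhlin \cite{BCR}, and Lemma \ref{control} is an adapted $L^2$ form of Figiel's logarithmic estimate. These ideas were applied to one-parameter $T(b)$ theorems in \cite{Hy,AY,AR}. Our closest bi-parameter predecessor is the work of Airta, Martikainen and Vuorinen \cite{AMV}, who, following \cite{GH}, telescope and subtract averages in each variable for $b=1$; see also \cite{FLM}. They use random grids and model operators, and obtain far more than an $L^2$ bound. Freezing one variable goes back to Journ\'e, and has recently served to simplify the compactness theory in \cite{SW}. The level set argument of Lemma \ref{hardy} is that of Bernard \cite{Be} and of Chang and Fefferman \cite{CF}, and the pointwise bounds in Proposition \ref{full} are as in \cite{PV,Ou}. What we add is the organization: Lemma \ref{testing} turns all the local hypotheses into one inequality, after which neither random grids nor a list of bi-parameter positions is needed.

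As in \cite{Ou}, $T$ is assumed a priori to be bounded on $L^2$, and the point is that its norm enters none of the estimates. The hypotheses on cubes and the $BMO$ hypotheses will be needed only for the standard dyadic grid.

Section \ref{assump} lists the assumptions and condenses them. Section \ref{para} treats the paraproducts. Section \ref{main} states the theorem and gives the decomposition, whose two parts are estimated in Sections \ref{secrem} and \ref{secpar}.

\section{Assumptions on the operator}\label{assump}

Let $T$ be bounded on $L^2(\R^n\times\R^m)$. All pairings are bilinear, and
\[
\Lambda(f,g)=\pair{T(bf)}{b'g}.
\]
Implicit constants depend only on $n,m$, the constants $C$ and $\delta>0$ below, and the bounds and accretivity constants of $b_1,b_2,b_1',b_2'$. In statements about one variable, $(N,\beta,\beta')$ stands for either $(n,b_1,b_1')$ or $(m,b_2,b_2')$.

\subsection*{$b$-adapted martingale differences}
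From now on every cube belongs to the standard dyadic grid, and $\D_k$ consists of those of side length $2^{-k}$. A cube $I$ has side length $\ell(I)$, center $c_I$ and parent $\hat I$, and $\ave{f}_I$ is the mean of $f$ on $I$. For $L\in\Z$ we let
\[
Q=Q_L=[-2^L,2^L)^N,
\]
a union of $2^N$ cubes, and we write $Q^1,Q^2$ for this set in $\R^n,\R^m$. We use three classical facts.
\begin{itemize}
\item The dyadic maximal operator $M$ is bounded on $L^2$. By iteration, so is the maximal operator $M^S$ over products of two cubes.
\item (Carleson) If $\alpha_I\geq0$ and $\sum_{\hat I\subset P}\alpha_I\leq B|P|$ for all cubes $P$, then $\sum_I\alpha_I\ave{|f|}_{\hat I}^2\leq 4B\|f\|_2^2$.
\item (John-Nirenberg) If $\int_J|a-\ave{a}_J|\leq B|J|$ for all cubes $J\subset P$, then $\int_P|a-\ave{a}_P|^2\lesssim B^2|P|$.
\end{itemize}

Put $\ave{f}^\beta_I=\ave{\beta f}_I/\ave{\beta}_I$, $E_kf=\sum_{I\in\D_k}\ave{f}^\beta_I\chi_I$ and $\Delta_k=E_k-E_{k-1}$. Define two linear functionals and a function by
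\[
D_If=\ave{f}^\beta_I-\ave{f}^\beta_{\hat I},\qquad
A_If=\frac{\ave{f}^\beta_I+\ave{f}^\beta_{\hat I}}{2},\qquad
h_I=\chi_I-\frac{\int_I\beta}{\int_{\hat I}\beta}\,\chi_{\hat I}.
\]
A prime on any of these objects means that $\beta$ is replaced by $\beta'$. Directly from the definitions,
\begin{equation}\label{basic}
|A_If|\lesssim\ave{|f|}_{\hat I},\quad |h_I|\lesssim\chi_{\hat I},\quad \int\beta h_I=0,\quad \int\beta h_If=D_If\int_I\beta .
\end{equation}
The numbers $D_If\int_I\beta$ add up to zero over the children of any cube, so
\begin{equation}\label{expand}
\Delta_kf=\sum_{I\in\D_k}(D_If)\chi_I=\sum_{I\in\D_k}(D_If)h_I .
\end{equation}

Let $\X_\beta$ be the linear span of the $h_I$. We have $D_Jh_I=0$ unless $\hat J=\hat I$. Thus for $f\in\X_\beta$ only finitely many $D_If$ are nonzero, $E_kf=f$ for large $k$, and $E_kf=0$ for large $-k$. The space $\X_\beta$ is dense in $L^2$, because $\chi_I-E_k\chi_I\in\X_\beta$ by \eqref{expand} and $\|E_k\chi_I\|_2\to0$ as $k\to-\infty$. Hence $\X_b=\X_{b_1}\otimes\X_{b_2}$ and $\X_{b'}=\X_{b_1'}\otimes\X_{b_2'}$ are dense in $L^2(\R^n\times\R^m)$.

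\begin{lem}\label{bessel}
For $f\in L^2(\R^N)$,
\[
\sum_k\|\Delta_kf\|_2^2=\sum_I|I||D_If|^2\lesssim\|f\|_2^2.
\]
\end{lem}

\begin{proof}
We have
\[
\ave{\beta}_ID_If=\big(\ave{\beta f}_I-\ave{\beta f}_{\hat I}\big)-\ave{f}^\beta_{\hat I}\big(\ave{\beta}_I-\ave{\beta}_{\hat I}\big).
\]
Ordinary martingale differences are orthogonal, so $\sum_{\hat I\subset P}|I||\ave{\phi}_I-\ave{\phi}_{\hat I}|^2\leq\int_P|\phi|^2$ for every $P$. With $\phi=\beta f$ this bounds the first term. With $\phi=\beta$ it is the Carleson condition needed for the second, where $|\ave{f}^\beta_{\hat I}|\lesssim\ave{|f|}_{\hat I}$.
\end{proof}

For cubes $I\subset\R^n$ and $V\subset\R^m$, two applications of the lemma give the first of the following inequalities. The second, for finite sums, is its dual by the last identity in \eqref{basic}.
\begin{equation}\label{bibessel}
\begin{gathered}
\sum_{I,V}|I||V||(D_I\otimes D_V)f|^2\lesssim\|f\|_2^2,\\
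\Big\|\sum_{I,V}c_{I,V}\,b_1h_I\otimes b_2h_V\Big\|_2^2\lesssim\sum_{I,V}|I||V||c_{I,V}|^2 .
\end{gathered}
\end{equation}

\subsection*{Full Calder\'on-Zygmund structure}
For a kernel $\kappa(x,y)$ defined off the diagonal of $\R^N\times\R^N$, let $\cz{\kappa}$ be the least $B$ such that $|\kappa(x,y)|\leq B|x-y|^{-N}$ and
\[
|\kappa(x,y)-\kappa(x,z)|,\ |\kappa(y,x)-\kappa(z,x)|\leq B\frac{|y-z|^\delta}{|x-y|^{N+\delta}}
\]
whenever $|y-z|\leq|x-y|/2$. Write
\[
\kappa[u,v]=\iint\kappa(x,y)\beta(y)u(y)\beta'(x)v(x)\,dx\,dy .
\]

We assume that there is a kernel $K$ with
\[
\Lambda(f,g)=\iint K(x,y)b(y)f(y)b'(x)g(x)\,dx\,dy
\]
for $f=f_1\otimes f_2$ and $g=g_1\otimes g_2$, where $f_i,g_i\in C_0^\infty$ have disjoint supports for $i=1,2$. Its sections $K_{x_2,y_2}(x_1,y_1)=K(x,y)$ satisfy
\begin{equation}\label{kernel}
\begin{gathered}
\cz{K_{x_2,y_2}}\leq C|x_2-y_2|^{-m},\\
\cz{K_{x_2,y_2}-K_{x_2,z_2}},\ \cz{K_{y_2,x_2}-K_{z_2,x_2}}\leq C\frac{|y_2-z_2|^\delta}{|x_2-y_2|^{m+\delta}},
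\end{gathered}
\end{equation}
the last two for $|y_2-z_2|\leq|x_2-y_2|/2$. Each of these three bounds consists of three scalar inequalities. Together they are exactly the nine size, H\"older and mixed conditions of \cite{Ou}.

\subsection*{Partial Calder\'on-Zygmund structure}
An \emph{atom} on a cube $V$ is a function $a$ with $|a|\leq\chi_V$ and $\int a=0$. Let $V\subset\R^m$, let $a$ be an atom on $V$, and let $(f_2,g_2)$ be one of
\[
(\chi_V,\chi_V),\qquad(a/b_2,\chi_V),\qquad(\chi_V,a/b_2').
\]
We assume that there is a kernel $\kappa$ on $\R^n$, depending on this pair, with $\cz{\kappa}\leq C|V|$ and
\[
\Lambda(f_1\otimes f_2,g_1\otimes g_2)=\kappa[f_1,g_1]
\]
for all disjointly supported $f_1,g_1\in C_0^\infty$. The same is assumed with the variables exchanged.

Two distinct cubes of equal size in $\R^N$ satisfy
\begin{equation}\label{adjacent}
\int_I\int_J|x-y|^{-N}\,dx\,dy\lesssim|I| .
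\end{equation}
Therefore both representations remain true if, in the separated variables, the two functions are merely bounded and supported in two such cubes. Indeed, approximate them boundedly and almost everywhere by smooth functions supported in the interiors, and use dominated convergence and the continuity of $T$.

\subsection*{Weak boundedness property and diagonal BMO conditions}
For all cubes $I\subset\R^n$ and $V\subset\R^m$ we assume
\[
|\Lambda(\chi_I\otimes\chi_V,\chi_I\otimes\chi_V)|\leq C|I||V| .
\]
We also assume this inequality when any one of the four indicators is replaced by an atom on the same cube divided by $b_1$, $b_2$, $b_1'$ or $b_2'$, respectively.

\subsection*{Tests}
We now condense the assumptions made so far. For cubes $I,J\subset\R^N$ of equal size let
\[
w(I,J)=|I|\Big(1+\frac{|c_I-c_J|}{\ell(I)}\Big)^{-N-\delta},\qquad\text{so that}\quad\sum_Jw(I,J)\lesssim|I| .
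\]

\begin{defn}
A \emph{test} of weight $w(I,J)$ is a pair of functions $(u,v)$ with $|u|\leq\chi_I$ and $|v|\leq\chi_J$, of one of three kinds.
\begin{itemize}
\item \emph{Separated:} $I\neq J$, and at least one of $\hat I=\hat J$, $\int\beta u=0$, $\int\beta'v=0$ holds.
\item \emph{Equal:} $I=J$ and $u=v=\chi_I$.
\item \emph{Oscillating:} $I=J$, and either $\int\beta u=0$ and $v=\chi_I$, or $u=\chi_I$ and $\int\beta'v=0$.
\end{itemize}
For a bilinear form $\Phi$ on $L^2(\R^N)$, we denote by $[\Phi]$ the supremum of $|\Phi(u,v)|/w$ over all tests $(u,v)$, where $w$ is the weight.
\end{defn}

\begin{lem}\label{testing}
Let $(u_1,v_1)$ and $(u_2,v_2)$ be tests in $\R^n$ and $\R^m$, of weights $w_1$ and $w_2$, not both oscillating. Then
\[
|\Lambda(u_1\otimes u_2,v_1\otimes v_2)|\lesssim w_1w_2 .
\]
\end{lem}

\begin{proof}
We first check that every kernel $\kappa$ and every separated test satisfy
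\begin{equation}\label{sep}
|\kappa[u,v]|\lesssim\cz{\kappa}\,w(I,J).
\end{equation}
If $|c_I-c_J|<2\sqrt N\ell(I)$, this follows from \eqref{adjacent}. Otherwise $\hat I\neq\hat J$, so we may suppose that $\int\beta u=0$, the other case being symmetric. Then $\kappa(x,y)$ may be replaced by $\kappa(x,y)-\kappa(x,c_I)$. For $x\in J$ and $y\in I$ this is $\lesssim\cz{\kappa}\ell(I)^\delta|c_I-c_J|^{-N-\delta}$, and \eqref{sep} follows.

If both tests are separated, put $\kappa(x_2,y_2)=K_{x_2,y_2}[u_1,v_1]$. Applying \eqref{sep} to the three kernels in \eqref{kernel} gives $\cz{\kappa}\lesssim w_1$. The pairing equals $\kappa[u_2,v_2]$, and we apply \eqref{sep} again. If exactly one test is separated, say the first, the partial structure writes the pairing as $\kappa[u_1,v_1]$ with $\cz{\kappa}\lesssim w_2$, and \eqref{sep} applies. If neither is separated, the claim is the weak boundedness property or a diagonal $BMO$ condition.
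\end{proof}

\begin{lem}\label{split}
Let $\ell(I)=\ell(J)$. There are finitely many numbers $c_i$ and non-oscillating tests $(u_i,v_i)$ of weights $w_i$ such that $\sum_i|c_i|w_i\lesssim w(I,J)$ and
\[
\Phi(h_I,\chi_J)=\sum_ic_i\Phi(u_i,v_i)
\]
for every bilinear form $\Phi$. The same holds for $\Phi(\chi_J,h_I')$.
\end{lem}

\begin{proof}
If $\hat I\neq\hat J$, then after dividing $h_I$ by a constant, $(h_I,\chi_J)$ is a separated test of weight $w(\hat I,\hat J)\approx w(I,J)$. If $\hat I=\hat J$, write $h_I$ as a combination, with bounded coefficients, of the indicators $\chi_P$ of the children of $\hat I$. Each $(\chi_P,\chi_J)$ is a separated or equal test of weight $\approx|I|$.
\end{proof}

\subsection*{BMO conditions}
The partial adjoint is given by
\[
\pair{T_1(f_1\otimes f_2)}{g_1\otimes g_2}=\pair{T(g_1\otimes f_2)}{f_1\otimes g_2}.
\]
For cubes $I\subset\R^n$ and $V\subset\R^m$ set, with limits taken as $L\to\infty$,
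\begin{equation}\label{four}
\begin{aligned}
\pair{T^*b'}{b_1h_I\otimes b_2h_V}&=\lim\Lambda(h_I\otimes h_V,\chi_{Q^1}\otimes\chi_{Q^2}),\\
\pair{T_1(b_1'\otimes b_2)}{b_1h_I\otimes b_2'h_V'}&=\lim\Lambda(h_I\otimes\chi_{Q^2},\chi_{Q^1}\otimes h_V'),\\
\pair{Tb}{b_1'h_I'\otimes b_2'h_V'}&=\lim\Lambda(\chi_{Q^1}\otimes\chi_{Q^2},h_I'\otimes h_V'),\\
\pair{T_1^*(b_1\otimes b_2')}{b_1'h_I'\otimes b_2h_V}&=\lim\Lambda(\chi_{Q^1}\otimes h_V,h_I'\otimes\chi_{Q^2}).
\end{aligned}
\end{equation}
To see that the limits exist, cut $Q^1$ and $Q^2$ into cubes $J$ and $W$ of the sizes of $I$ and $V$. By Lemmas \ref{testing} and \ref{split}, the resulting terms are $\lesssim w(I,J)w(V,W)$, which is summable. Grouping them according to whether $J\subset3\hat I$ and whether $W\subset3\hat V$ gives the four-part definition in \cite{Ou}.

We assume that these four objects belong to dyadic product $BMO$. As in \cite{Ou}, this means that each of them, as a linear functional on the span of the functions it is paired with in \eqref{four}, is bounded by $C\|\phi\|_{H^1_d}$. Here $\|\phi\|_{H^1_d}=\|S\phi\|_1$, where $S$ is the ordinary bi-parameter dyadic square function. (In \cite{Ou} the span is described by applying finite sums of adapted martingale projections to $C_0^\infty$. It is the same space, since an operator of finite rank maps a dense subspace onto its range.)

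\section{$b$-adapted paraproducts}\label{para}

\subsection*{Partial paraproducts}
All the partial paraproducts are covered by one statement in one variable.

\begin{prop}\label{partial}
Let $\Phi$ be a bounded bilinear form on $L^2(\R^N)$. Then, uniformly in $L$,
\[
\sum_{\hat I\subset Q}|D_If\,A_I'g\,\Phi(h_I,\chi_Q)|\lesssim[\Phi]\|f\|_2\|g\|_2 .
\]
By symmetry, the same bound holds for $\sum_{\hat I\subset Q}|A_If\,D_I'g\,\Phi(\chi_Q,h_I')|$.
\end{prop}

\begin{proof}
Choose $a\in L^2$ with $\Phi(u,\chi_Q)=\int\beta ua$ for all $u\in L^2$. Let $\phi$ be an atom on a cube $P\subset Q$. After dividing $\phi$ by a constant, $(\phi/\beta,\chi_J)$ is a test for every $J$ of the size of $P$. Summing over such $J\subset Q$,
\[
\Big|\int a\phi\Big|=|\Phi(\phi/\beta,\chi_Q)|\lesssim[\Phi]\sum_Jw(P,J)\lesssim[\Phi]|P| .
\]
Thus $\int_P|a-\ave{a}_P|\lesssim[\Phi]|P|$ for all $P\subset Q$. Lemma \ref{bessel}, applied to $(a-\ave{a}_P)\chi_P$, and the John-Nirenberg inequality give
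\[
\sum_{\hat I\subset P\cap Q}|I||D_Ia|^2\lesssim[\Phi]^2|P|
\]
for $P\subset Q$. This extends to every cube $P$, since $P\cap Q$ is empty or is a cube. By \eqref{basic}, $|\Phi(h_I,\chi_Q)|\lesssim|I||D_Ia|$, so the sum in question is at most a constant times
\[
\Big(\sum_I|I||D_If|^2\Big)^{1/2}\Big(\sum_{\hat I\subset Q}|I||D_Ia|^2\ave{|g|}_{\hat I}^2\Big)^{1/2}.
\]
Now use Lemma \ref{bessel} and the Carleson embedding theorem.
\end{proof}

\subsection*{Full and mixed paraproducts}
For $f\in\X_b$ and $g\in\X_{b'}$ consider the finite sums
\begin{align*}
\Pi(f,g)&=\sum_{I,V}(D_I\otimes D_V)f\cdot(A_I'\otimes A_V')g\cdot b_1h_I\otimes b_2h_V,\\
\widetilde\Pi(f,g)&=\sum_{I,V}(D_I\otimes A_V)f\cdot(A_I'\otimes D_V')g\cdot b_1h_I\otimes b_2'h_V' .
\end{align*}
Exchanging $(f,b)$ with $(g,b')$ defines $\Pi'(g,f)$ and $\widetilde\Pi'(g,f)$.

\begin{prop}\label{full}
Each of these four functions has $H^1_d$ norm $\lesssim\|f\|_2\|g\|_2$.
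\end{prop}

We deduce this from the next lemma. It concerns an arbitrary pair of pseudo-accretive functions, so it also holds with primes in either variable.

\begin{lem}\label{hardy}
If finitely many $c_{I,V}$ are nonzero, then
\[
\Big\|\sum_{I,V}c_{I,V}\,b_1h_I\otimes b_2h_V\Big\|_{H^1_d}\lesssim\|\gamma\|_1,\qquad
\gamma=\Big(\sum_{I,V}|c_{I,V}|^2\chi_{I\times V}\Big)^{1/2}.
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{full}]
By symmetry it suffices to treat $\Pi$ and $\widetilde\Pi$. For the coefficients of $\Pi$, \eqref{basic} gives
\[
\gamma\lesssim\Big(\sum_{I,V}|(D_I\otimes D_V)f|^2\chi_{I\times V}\Big)^{1/2}M^Sg,
\]
so $\|\gamma\|_1\lesssim\|f\|_2\|g\|_2$ by \eqref{bibessel}. For $\widetilde\Pi$, regard $D_If$ as a function of $x_2$ and $D_V'g$ as a function of $x_1$. Then
\[
\gamma(x)^2\lesssim\sum_I\chi_I(x_1)M(D_If)(x_2)^2\cdot\sum_V\chi_V(x_2)M(D_V'g)(x_1)^2 .
\]
The integral of the first factor is $\lesssim\sum_I|I|\|D_If\|_{L^2(\R^m)}^2\lesssim\|f\|_2^2$, by Lemma \ref{bessel}. Likewise that of the second is $\lesssim\|g\|_2^2$. The Cauchy-Schwarz inequality again gives $\|\gamma\|_1\lesssim\|f\|_2\|g\|_2$.
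\end{proof}

\begin{proof}[Proof of Lemma \ref{hardy}]
Let $\Omega_k=\{\gamma>2^k\}$. For each $(I,V)$ with $c_{I,V}\neq0$ there is a largest $k$ such that $\Omega_k$ covers more than half of $I\times V$. Put $(I,V)$ in the class $\mathcal F_k$ for this $k$. Let $\phi_k$ be the part of the sum that comes from $\mathcal F_k$, and let $U_k=\bigcup_{\mathcal F_k}\hat I\times\hat V$.

On $U_k$ we have $M^S\chi_{\Omega_k}>2^{-n-m-1}$, so $|U_k|\lesssim|\Omega_k|$. At least half of each rectangle of $\mathcal F_k$ lies outside $\Omega_{k+1}$. Hence, by \eqref{bibessel},
\[
\|\phi_k\|_2^2\lesssim\sum_{\mathcal F_k}|I||V||c_{I,V}|^2\leq2\int_{U_k\setminus\Omega_{k+1}}\gamma^2\lesssim4^k|\Omega_k| .
\]
The function $b_1h_I$ is supported in $\hat I$ and has integral zero, so its ordinary Haar expansion involves only cubes contained in $\hat I$. The same is true of $b_2h_V$ and $\hat V$. Therefore $S\phi_k$ vanishes outside $U_k$, and
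\[
\sum_k\|S\phi_k\|_1\leq\sum_k|U_k|^{1/2}\|\phi_k\|_2\lesssim\sum_k2^k|\Omega_k|\lesssim\|\gamma\|_1 .\qedhere
\]
\end{proof}

\section{Main theorem and the strategy}\label{main}

\begin{thm}[Ou \cite{Ou}]\label{Tb}
Under the assumptions of Section \ref{assump}, $\|T\|_{L^2\to L^2}\lesssim1$. The bound is independent of the a priori norm of $T$.
\end{thm}

Since $|b|,|b'|\approx1$, by density it suffices to prove
\begin{equation}\label{goal}
|\Lambda(f,g)|\lesssim\|f\|_2\|g\|_2,\qquad f\in\X_b,\quad g\in\X_{b'} .
\end{equation}

We begin in one variable. Let $I$ run over the cubes with $\hat I\subset Q$, and $J$ over the cubes in $Q$ with $\ell(J)=\ell(I)$. A \emph{term} $s$ is a quadruple $(\lambda_s,\mu_s,u_s,v_s)$, consisting of two linear functionals and two functions, taken from this table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
 &\lambda_s&\mu_s&u_s&v_s\\ \hline
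\text{remainder terms }\RR& D_I& A_J'-A_I'& h_I&\chi_J\\
 & A_J-A_I& D_I'&\chi_J& h_I'\\ \hline
\text{paraproduct terms }\PP& D_I& A_I'& h_I&\chi_Q\\
 & A_I& D_I'&\chi_Q& h_I'
\end{array}
\]
A remainder term has weight $w_s=w(I,J)$.

\begin{prop}\label{identity}
Let $f\in\X_\beta$ and $g\in\X_{\beta'}$, and let $L$ be so large that $\hat I\subset Q$ whenever $D_If\neq0$ or $D_I'g\neq0$. Then for every bilinear form $\Phi$,
\[
\Phi(f,g)=\sum_{s\in\RR\cup\PP}\lambda_s(f)\mu_s(g)\Phi(u_s,v_s),
\]
and only finitely many summands are nonzero.
\end{prop}

\begin{proof}
The difference $\Phi(E_kf,E_k'g)-\Phi(E_{k-1}f,E_{k-1}'g)$ equals
\[
\Phi\Big(\Delta_kf,\frac{E_k'g+E_{k-1}'g}{2}\Big)+\Phi\Big(\frac{E_kf+E_{k-1}f}{2},\Delta_k'g\Big).
\]
All the functions here are supported in $Q$. Summing over $k$ and using \eqref{expand},
\[
\Phi(f,g)=\sum_{I,J}D_If\,A_J'g\,\Phi(h_I,\chi_J)+\sum_{I,J}A_Jf\,D_I'g\,\Phi(\chi_J,h_I').
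\]
Write $A_J'=(A_J'-A_I')+A_I'$ and $A_J=(A_J-A_I)+A_I$, and note that $\sum_J\chi_J=\chi_Q$ for each $I$.
\end{proof}

The remainder terms are controlled by the following square function estimate.

\begin{lem}[Control lemma]\label{control}
For $f\in\X_\beta$ and $g\in\X_{\beta'}$, uniformly in $L$,
\[
\sum_{s\in\RR}w_s|\lambda_s(f)|^2\lesssim\|f\|_2^2,\qquad\sum_{s\in\RR}w_s|\mu_s(g)|^2\lesssim\|g\|_2^2 .
\]
\end{lem}

\begin{proof}
By symmetry we need only the first inequality. The terms with $\lambda_s=D_I$ are handled by Lemma \ref{bessel}, since $\sum_Jw(I,J)\lesssim|I|$. For the others write $J=I+\ell(I)\nu$ with $\nu\in\Z^N$. As $\sum_\nu(1+|\nu|)^{-N-\delta}\log^2(2+|\nu|)<\infty$, it is enough to show that
\begin{equation}\label{figiel}
\Big(\sum_I|I||A_{I+\ell(I)\nu}f-A_If|^2\Big)^{1/2}\lesssim\log(2+|\nu|)\|f\|_2 .
\end{equation}
Let $\tau_kF(x)=F(x+2^{-k}\nu)$. The left side is $(\sum_k\|\tau_kF_k-F_k\|_2^2)^{1/2}$, where
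\[
F_k=\sum_{I\in\D_k}(A_If)\chi_I=\frac12\Delta_kf+\sum_{j\geq1}\Delta_{k-j}f .
\]
For $j\geq0$ the function $G=\Delta_{k-j}f$ is constant on the cubes of $\D_{k-j}$. The points which leave such a cube under translation by $\pm2^{-k}\nu$ fill a proportion $\lesssim\min(1,2^{-j}|\nu|)$ of it. Hence
\[
\|\tau_kG-G\|_2\lesssim\min(1,2^{-j}|\nu|)^{1/2}\|G\|_2 .
\]
By Minkowski's inequality and Lemma \ref{bessel}, the left side of \eqref{figiel} is
\[
\lesssim\sum_{j\geq0}\min(1,2^{-j}|\nu|)^{1/2}\|f\|_2\lesssim\log(2+|\nu|)\|f\|_2 .\qedhere
\]
\end{proof}

Now fix $f\in\X_b$ and $g\in\X_{b'}$. Both are finite sums of tensor products, so for all large $L$ we may apply Proposition \ref{identity} in each variable. This gives the finite sum
\[
\Lambda(f,g)=\sum_{s\in\RR_1\cup\PP_1}\ \sum_{t\in\RR_2\cup\PP_2}\Lambda_{s,t},
\]
where the subscripts $1,2$ refer to $\R^n,\R^m$ and
\[
\Lambda_{s,t}=(\lambda_s\otimes\lambda_t)f\cdot(\mu_s\otimes\mu_t)g\cdot\Lambda(u_s\otimes u_t,v_s\otimes v_t).
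\]
We write $\Lambda(f,g)=\srem+\spar$, where $\spar$ is the sum over $\PP_1\times\PP_2$ and $\srem$ is the rest.

\section{Remainder/Arbitrary: $\srem$}\label{secrem}

\begin{prop}\label{rem}
Uniformly in $L$, $|\srem|\lesssim\|f\|_2\|g\|_2$.
\end{prop}

\begin{proof}
Every term of $\srem$ has $s\in\RR_1$ or $t\in\RR_2$. By symmetry it suffices to bound $\sum_{s\in\RR_1}\sum_t|\Lambda_{s,t}|$, where $t$ runs over all of $\RR_2\cup\PP_2$. Fix $s\in\RR_1$ and put
\begin{gather*}
f_s(x_2)=\lambda_s(f(\cdot,x_2)),\qquad g_s(x_2)=\mu_s(g(\cdot,x_2)),\\
\Phi_s(u,v)=\Lambda(u_s\otimes u,v_s\otimes v).
\end{gather*}
Then $f_s\in\X_{b_2}$, $g_s\in\X_{b_2'}$, the form $\Phi_s$ is bounded on $L^2(\R^m)$, and
\[
\Lambda_{s,t}=\lambda_t(f_s)\mu_t(g_s)\Phi_s(u_t,v_t).
\]
Lemma \ref{split} reduces $(u_s,v_s)$ to non-oscillating tests, and Lemma \ref{testing} allows us to pair these with \emph{every} test in $\R^m$. Thus $[\Phi_s]\lesssim w_s$.

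For $t\in\RR_2$, Lemma \ref{split} gives $|\Phi_s(u_t,v_t)|\lesssim[\Phi_s]w_t$, so these terms are summed by the Cauchy-Schwarz inequality and the control lemma. The terms $t\in\PP_2$ are summed by Proposition \ref{partial}. Together,
\[
\sum_t|\Lambda_{s,t}|\lesssim w_s\|f_s\|_2\|g_s\|_2 .
\]
Finally, the control lemma in the first variable, integrated in $x_2$, gives
\[
\sum_{s\in\RR_1}w_s\|f_s\|_2\|g_s\|_2\leq\Big(\sum_{s\in\RR_1}w_s\|f_s\|_2^2\Big)^{1/2}\Big(\sum_{s\in\RR_1}w_s\|g_s\|_2^2\Big)^{1/2}\lesssim\|f\|_2\|g\|_2 .\qedhere
\]
\end{proof}

\section{Paraproduct/Paraproduct: $\spar$}\label{secpar}

For $s\in\PP_1$ and $t\in\PP_2$, the coefficients $(\lambda_s\otimes\lambda_t)f\cdot(\mu_s\otimes\mu_t)g$ do not depend on $L$, and only finitely many are nonzero. The two kinds of paraproduct terms in each variable produce exactly the four pairings on the right of \eqref{four}. Therefore
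\begin{align*}
\lim_{L\to\infty}\spar={}&\pair{T^*b'}{\Pi(f,g)}+\pair{T_1(b_1'\otimes b_2)}{\widetilde\Pi(f,g)}\\
&+\pair{Tb}{\Pi'(g,f)}+\pair{T_1^*(b_1\otimes b_2')}{\widetilde\Pi'(g,f)} .
\end{align*}
By the $BMO$ conditions and Proposition \ref{full}, this limit has modulus $\lesssim\|f\|_2\|g\|_2$. Letting $L\to\infty$ in $|\Lambda(f,g)|\leq|\srem|+|\spar|$ and using Proposition \ref{rem}, we obtain \eqref{goal}. This proves Theorem \ref{Tb}.\qed

\begin{thebibliography}{AMV}

\bibitem[AMV]{AMV} E. Airta, H. Martikainen and E. Vuorinen, \emph{Modern singular integral theory with mild kernel regularity}, arXiv:2006.05807.

\bibitem[AR]{AR} P. Auscher and E. Routin, \emph{Local $Tb$ theorems and Hardy inequalities}, J. Geom. Anal. \textbf{23} (2013), 303--374.

\bibitem[AY]{AY} P. Auscher and Q. X. Yang, \emph{BCR algorithm and the $T(b)$ theorem}, Publ. Mat. \textbf{53} (2009), 179--196.

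\bibitem[Be]{Be} A. Bernard, \emph{Espaces $H^1$ de martingales \`a deux indices. Dualit\'e avec les martingales de type BMO}, Bull. Sci. Math. (2) \textbf{103} (1979), 297--303.

\bibitem[BCR]{BCR} G. Beylkin, R. Coifman and V. Rokhlin, \emph{Fast wavelet transforms and numerical algorithms I}, Comm. Pure Appl. Math. \textbf{44} (1991), 141--183.

\bibitem[CF]{CF} S.-Y. A. Chang and R. Fefferman, \emph{A continuous version of duality of $H^1$ with BMO on the bidisc}, Ann. of Math. (2) \textbf{112} (1980), 179--201.

\bibitem[CJS]{CJS} R. Coifman, P. Jones and S. Semmes, \emph{Two elementary proofs of the $L^2$ boundedness of Cauchy integrals on Lipschitz curves}, J. Amer. Math. Soc. \textbf{2} (1989), 553--564.

\bibitem[Fi]{Fi} T. Figiel, \emph{Singular integral operators: a martingale approach}, Geometry of Banach spaces (Strobl, 1989), London Math. Soc. Lecture Note Ser. \textbf{158}, 1990, 95--110.

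\bibitem[FLM]{FLM} B. Foster, K. Li and H. Martikainen, \emph{Flag multiresolutions: $T1$, paraproducts and commutators}, arXiv:2609.38092.

\bibitem[Gr]{Gr} A. Grau de la Herr\'an, \emph{Comparison of $T1$ conditions for multiparameter operators}, arXiv:1403.7968.

\bibitem[GH]{GH} A. Grau de la Herr\'an and T. Hyt\"onen, \emph{Dyadic representation and boundedness of non-homogeneous Calder\'on-Zygmund operators with mild kernel regularity}, arXiv:1612.05133.

\bibitem[HLL]{HLL} Y. Han, M.-Y. Lee and C.-C. Lin, \emph{$Tb$ theorem on product spaces}, arXiv:1305.4037.

\bibitem[Hy]{Hy} T. Hyt\"onen, \emph{An operator-valued $Tb$ theorem}, J. Funct. Anal. \textbf{234} (2006), 420--463.

\bibitem[HM]{HM} T. Hyt\"onen and H. Martikainen, \emph{Non-homogeneous $T1$ theorem for bi-parameter singular integrals}, Adv. Math. \textbf{261} (2014), 220--273.

\bibitem[Jo]{Jo} J.-L. Journ\'e, \emph{Calder\'on-Zygmund operators on product spaces}, Rev. Mat. Iberoamericana \textbf{1} (1985), no. 3, 55--91.

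\bibitem[Ma]{Ma} H. Martikainen, \emph{Representation of bi-parameter singular integrals by dyadic operators}, Adv. Math. \textbf{229} (2012), 1734--1761.

\bibitem[NTV]{NTV} F. Nazarov, S. Treil and A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. \textbf{190} (2003), 151--239.

\bibitem[Ou]{Ou} Y. Ou, \emph{A $T(b)$ theorem on product spaces}, Trans. Amer. Math. Soc. \textbf{367} (2015), 6159--6197; arXiv:1305.1691.

\bibitem[PV]{PV} S. Pott and P. Villarroya, \emph{A $T(1)$ theorem on product spaces}, arXiv:1105.2516.

\bibitem[SW]{SW} C. B. Stockdale and C. Waters, \emph{On the compactness of bi-parameter singular integrals}, arXiv:2601.05454.

\end{thebibliography}

\end{document}
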